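\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\C}{\mathbb{C}}

\begin{document}

\title{A necessary and sufficient finite-size test for exact finite dimensional matrix product stationary states}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Hieida and Sasamoto derived necessary conditions for a stochastic model on an open chain to have an $M$-dimensional matrix product stationary state, and constructed the matrices on the assumption that these conditions are sufficient. We remove this assumption, for every $M$ and every number of states per site. We prove that $M$-dimensional matrices which solve the stationary equation for all sizes $L\le 2M$ solve it for every $L$, and that $2M$ is optimal. In the full-rank situation to which their construction applies, we give an explicit necessary and sufficient condition which uses the stationary states of only three consecutive sizes. We also prove that, if $M$ is not prescribed, the existence of a finite dimensional matrix product stationary state is undecidable, even for irreducible models with detailed balance.
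\end{abstract}

\section{Introduction}

A continuous-time stochastic model on a chain of $L$ sites is specified by a master equation
\begin{equation}
\frac{d}{dt}\vec P_L(t)=-H_L\vec P_L(t).
\end{equation}
Its long-time behaviour is governed by the \textbf{stationary state}, the probability vector satisfying
\begin{equation}
H_L\vec P_L=0. \label{eq:stat}
\end{equation}
For one value of $L$ this is a finite linear problem. It is solved for all $L$ at once if the components of $\vec P_L$ are given by products of matrices that do not depend on $L$. Such a \textbf{matrix product stationary state (MPSS)} was found for the asymmetric simple exclusion process (\textbf{ASEP}) in Ref.~\cite{DEHP}; see Ref.~\cite{BE} for a review. Infinite matrices always exist \cite{KS}, whereas finite ones occur only in special situations \cite{HSP,ER,MS}.

Hieida and Sasamoto \cite{HS04,HS12} proposed to extract finite matrices from the stationary states of small systems. They obtained necessary conditions for an $M$-dimensional MPSS from the rank of the rearranged stationary state. They also gave formulas for the matrices, valid if the MPSS is assumed to exist. Their method for confirming the result at all $L$ requires $M$ to equal the number $N$ of states per site. Its extension to $M\ne N$ is posed as an open question in Sec.~2.2.2 of Ref.~\cite{HS04}.

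The closest later result known to us is that of Garre Rubio, Moln\'ar, Schuch and Verstraete \cite{GMSV}. For an injective matrix product state on a ring, they show that the eigenvalue equation at one sufficiently large size is equivalent to a local cancellation relation. Ref.~\cite{WGM} treats direct sums of injective blocks. Injectivity already fails for the finite ASEP matrices with $M\ge2$, which can be made triangular \cite{MS}. Finite criteria are also known for the invariance of Markov measures \cite{FM}. Several properties of matrix product operators and spin chains are known to be undecidable \cite{KGE,BCLP}, but to our knowledge the existence of a finite dimensional MPSS has not been shown to be one of them.

This article treats arbitrary $N$ and $M$ and assumes no injectivity. Theorem~\ref{th:2M} shows that the sizes $L\le2M$ control all sizes, and it answers the open question above. Theorem~\ref{th:three} turns the method of Refs.~\cite{HS04,HS12} into a necessary and sufficient test. Theorem~\ref{th:undec} shows that no such test can exist when $M$ is left free. Reduced representations and Hankel matrices, which we use throughout, are standard tools in the theory of weighted automata \cite{CP,Fl,BR}.

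\section{Models}

Each site takes one of $N$ states. A configuration is a word $w=\tau_1\cdots\tau_L$ of length $|w|=L$. We use $\sigma,\tau$ for letters and $u,v,w$ for words, which may be empty. The transition rate matrix is
\begin{equation}
H_L=h^{(\mathrm L)}+\sum_{k=1}^{L-1}h_k+h^{(\mathrm R)} .
\end{equation}
Here $h_k$ is a fixed $N^2\times N^2$ matrix $h_{\rm int}$ acting on sites $k,k+1$. The terms $h^{(\mathrm L)}$ and $h^{(\mathrm R)}$ are fixed $N\times N$ matrices $h^{\rm left}$ and $h^{\rm right}$ acting on sites $1$ and $L$. We assume that the stationary state is unique for each $L\ge1$, so that the kernel of $H_L$ is one-dimensional. We write $P(w)$ for the stationary probability of $w$ in the system of size $|w|$.

The ASEP of Ref.~\cite{HS12} has $N=2$. In the bulk, $10\to01$ occurs with rate $1$ and $01\to10$ with rate $q\ge0$. The change $0\to1$ occurs at site $1$ with rate $\alpha>0$, and $1\to0$ occurs at site $L$ with rate $\beta>0$.

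\section{Matrix product stationary states (MPSSs)}\label{sec:mpss}

An \textbf{$M$-dimensional set of matrices} consists of complex $M\times M$ matrices $A_\sigma$, a row vector $\bra W$ and a column vector $\ket V$. Put $A_w=A_{\tau_1}\cdots A_{\tau_L}$ and
\begin{equation}
\bra{W_u}=\bra W A_u,\qquad \ket{V_v}=A_v\ket V,\qquad \psi(w)=\bra W A_w\ket V .
\end{equation}
Let $\psi_L$ be the vector of the weights $\psi(w)$ with $|w|=L$, and let $Z_L$ be their sum. The set is an \textbf{$M$-dimensional MPSS} if $\psi_L=Z_L\vec P_L$ and $Z_L\neq0$ for every $L\ge1$. By uniqueness of the stationary state, this means $H_L\psi_L=0$ and $\psi_L\ne0$.

Let $P^{m,n}$ be the $N^m\times N^n$ matrix with entries $P(uv)$, where $|u|=m$ and $|v|=n$. Since $\psi(uv)=\langle W_u|V_v\rangle$, an $M$-dimensional MPSS forces
\begin{equation}
\rank P^{m,n}\le M . \label{eq:nec}
\end{equation}
This is the necessary condition of Refs.~\cite{HS04,HS12}. We say that the MPSS has \textbf{full rank} if equality holds for some $m,n\ge1$. The construction in those references inverts an $M\times M$ submatrix of $P^{m,n}$, so it concerns full-rank MPSSs.

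A set of matrices is \textbf{reduced} if the $\bra{W_u}$ span all row vectors and the $\ket{V_v}$ span all column vectors. Any set can be made reduced without changing its weights or raising its dimension. One first restricts the $A_\sigma$ to the span of the $\ket{V_v}$, and then divides by the subspace annihilated by all the $\bra{W_u}$.

We shall use two elementary facts, and their mirror images for row vectors.
\begin{itemize}
\item[(F1)] Let a family of linear maps act on a space of dimension at most $d$, and let $T$ be a subspace. The span of all images of $T$ under products of these maps is already obtained from products of at most $d-1$ factors. Indeed, for $T\ne0$ the span grows strictly with the allowed number of factors until it becomes invariant.
\item[(F2)] Suppose that the $\ket{V_v}$ with $|v|=n\ge1$ span $\C^M$. Then $\sum_\sigma A_\sigma\C^M=\C^M$. By induction, the $\ket{V_v}$ with $|v|=k$ span $\C^M$ for every $k\ge n$. Also, for any $k$, a row vector annihilated by all $A_w$ with $|w|=k$ is zero.
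\end{itemize}

\section{Necessary and sufficient conditions for an $M$-dimensional set of matrices}\label{sec:cond}

We first note that (\ref{eq:nec}) is not sufficient, even when it holds for all $m$ and $n$. Take the bulk rates of the ASEP with $0<q<1$, let site $1$ flip in both directions with rate $1$, and close the right end. Detailed balance gives $P(w)\propto\prod_kq^{-(k-1)\tau_k}$, so every $P^{m,n}$ has rank $1$. An MPSS would satisfy
\begin{equation}
\psi(0^k\,1^j0^{n-j})=\psi(0^{k+n})\,q^{-j(j-1)/2}\,q^{-kj},\qquad 0\le j,k\le n ,
\end{equation}
with $\psi(0^{k+n})\neq0$. Up to nonzero row and column factors, this is an invertible Vandermonde matrix. Hence $M\ge n+1$ for every $n$, and no finite dimensional MPSS exists. A sufficient condition must therefore relate different system sizes.

Define $K_{\sigma\tau}=\sum_{\sigma',\tau'}(h_{\rm int})_{\sigma\tau,\sigma'\tau'}A_{\sigma'}A_{\tau'}$. For a word $w$ of length $k\ge1$, define
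\begin{equation}
\bra{\lambda(w)}=\sum_{w'}\bigl(H_k-h^{(\mathrm R)}\bigr)_{w,w'}\bra{W_{w'}},\qquad
\ket{\rho(w)}=\sum_{w'}\bigl(H_k-h^{(\mathrm L)}\bigr)_{w,w'}\ket{V_{w'}} .
\end{equation}
The well-known cancellation relations \cite{HSP,KS} for auxiliary matrices $X_\sigma$ read
\begin{gather}
K_{\sigma\tau}=X_\sigma A_\tau-A_\sigma X_\tau, \label{eq:bulk}\\
\bra{\lambda(\sigma)}=-\bra WX_\sigma,\qquad \ket{\rho(\sigma)}=X_\sigma\ket V. \label{eq:bdry}
\end{gather}

\begin{theorem}\label{th:2M}
Let an $M$-dimensional set of matrices be given.
\begin{itemize}
\item[(a)] If $H_L\psi_L=0$ for $1\le L\le2M$, then $H_L\psi_L=0$ for every $L\ge1$.
\item[(b)] If the set is reduced, then $H_L\psi_L=0$ for every $L\ge1$ if and only if (\ref{eq:bulk}) and (\ref{eq:bdry}) have a solution in $M\times M$ matrices. The solution is unique. For any basis $\ket{V_{v_1}},\dots,\ket{V_{v_M}}$, it is
\begin{equation}
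X_\sigma=\bigl(\,\ket{\rho(\sigma v_1)}\ \cdots\ \ket{\rho(\sigma v_M)}\,\bigr)
\bigl(\,\ket{V_{v_1}}\ \cdots\ \ket{V_{v_M}}\,\bigr)^{-1}. \label{eq:X}
\end{equation}
\item[(c)] There is no $M\ge1$ for which $2M$ in (a) can be replaced by $2M-1$.
\end{itemize}
\end{theorem}

When $M=N$ and the $v_i$ are single letters, (\ref{eq:X}) becomes Eq.~(2.54) of Ref.~\cite{HS04}, so (b) is the extension asked for there. Krebs and Sandow \cite{KS} define $X_\sigma$ through $\rho$ on the infinite-dimensional space of all words. The content of (b) is that no dimension beyond $M$ is needed. A cruder version of (a), with a bound depending on $N$, would follow from the usual zero test for weighted automata \cite{BR}.

We prove (a) and (b) here, and (c) in Sec.~\ref{sec:asep}. For arbitrary matrices $X_\sigma$, put
\begin{equation}
\bra{\varepsilon(u\sigma)}=\bra{\lambda(u\sigma)}+\bra{W_u}X_\sigma,\qquad
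\ket{\eta(\sigma v)}=\ket{\rho(\sigma v)}-X_\sigma\ket{V_v}.
\end{equation}
In the word $u\sigma v$, assign $h^{(\mathrm L)}$ and the bonds inside $u\sigma$ to the left part. Assign the bonds inside $\sigma v$ and $h^{(\mathrm R)}$ to the right part. Every term of $H$ is counted exactly once, so
\begin{equation}
(H\psi)(u\sigma v)=\langle\lambda(u\sigma)|V_v\rangle+\langle W_u|\rho(\sigma v)\rangle
=\langle\varepsilon(u\sigma)|V_v\rangle+\langle W_u|\eta(\sigma v)\rangle . \label{eq:split}
\end{equation}
The definitions also give
\begin{equation}
\bra{\lambda(u\sigma\tau)}=\bra{\lambda(u\sigma)}A_\tau+\bra{W_u}K_{\sigma\tau},\qquad
\ket{\rho(\sigma\tau v)}=A_\sigma\ket{\rho(\tau v)}+K_{\sigma\tau}\ket{V_v}. \label{eq:rec}
\end{equation}
If (\ref{eq:bulk}) holds, these become $\bra{\varepsilon(u\sigma\tau)}=\bra{\varepsilon(u\sigma)}A_\tau$ and $\ket{\eta(\sigma\tau v)}=A_\sigma\ket{\eta(\tau v)}$. By iteration,
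\begin{equation}
\bra{\varepsilon(\sigma w)}=\bra{\varepsilon(\sigma)}A_w,\qquad \ket{\eta(w\sigma)}=A_w\ket{\eta(\sigma)}. \label{eq:prop}
\end{equation}
Relation (\ref{eq:bdry}) says that $\varepsilon(\sigma)=0$ and $\eta(\sigma)=0$. Together, (\ref{eq:bulk}) and (\ref{eq:bdry}) therefore make $\varepsilon$ and $\eta$ vanish identically, and (\ref{eq:split}) gives $H_L\psi_L=0$ for all $L$. The following lemma supplies the converse.

\begin{lemma}\label{lem:key}
Let $\mathcal U$ and $\mathcal V$ be sets of words such that the $\bra{W_u}$, $u\in\mathcal U$, span all row vectors and the $\ket{V_v}$, $v\in\mathcal V$, span all column vectors. Suppose that $H\psi$ vanishes on all words $u\sigma v$ and $u\sigma\tau v$ with $u\in\mathcal U$ and $v\in\mathcal V$. Define $X_\sigma$ by (\ref{eq:X}), with $v_i\in\mathcal V$. Then (\ref{eq:bulk}) holds, $\varepsilon(u\sigma)=0$ for $u\in\mathcal U$, and $\eta(\sigma v)=0$ for $v\in\mathcal V$.
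\end{lemma}

\begin{proof}
By definition, $\eta(\sigma v_i)=0$. For $u\in\mathcal U$, (\ref{eq:split}) then gives $\langle\varepsilon(u\sigma)|V_{v_i}\rangle=0$ for all $i$, so $\varepsilon(u\sigma)=0$. Using (\ref{eq:split}) again, $\langle W_u|\eta(\sigma v)\rangle=0$ for all $u\in\mathcal U$ and $v\in\mathcal V$, so $\eta(\sigma v)=0$. Finally, by (\ref{eq:split}) and (\ref{eq:rec}),
\begin{align*}
0=(H\psi)(u\sigma\tau v)&=\bra{\lambda(u\sigma)}A_\tau\ket{V_v}+\bra{W_u}K_{\sigma\tau}\ket{V_v}+\bra{W_u}A_\sigma\ket{\rho(\tau v)}\\
&=\bra{W_u}\bigl(K_{\sigma\tau}-X_\sigma A_\tau+A_\sigma X_\tau\bigr)\ket{V_v}.
\end{align*}
Both families of vectors span, so (\ref{eq:bulk}) follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:2M}(a),(b)]
Reduction preserves the weights and does not raise $M$. We may thus assume that the set is reduced and, discarding the case of zero weights, that $M\ge1$. Let $\mathcal U=\mathcal V$ be the set of words of length at most $M-1$. By (F1) these words give spanning families, and the words tested in Lemma~\ref{lem:key} have length at most $2M$.

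If $H_L\psi_L=0$ for $L\le 2M$, the lemma gives (\ref{eq:bulk}). It also gives (\ref{eq:bdry}), because $\mathcal U$ and $\mathcal V$ contain the empty word. Hence $H_L\psi_L=0$ for all $L$. Any solution of (\ref{eq:bulk}) and (\ref{eq:bdry}) makes $\eta$ vanish identically, which forces (\ref{eq:X}) for every choice of basis.
\end{proof}

This proof does not use that $H_L$ is stochastic. It applies equally to zero-energy states of open spin chains and to steady states of nearest-neighbour Lindblad equations.

By Theorem~\ref{th:2M}, the $M$-dimensional MPSSs are exactly those solutions of a finite system of polynomial equations for which no $Z_L$ vanishes. For a general set of matrices, this last requirement does not follow from the small sizes: a tensor product with a $2\times2$ Jordan block multiplies $\psi_L$ by $L-L_0$, for any chosen $L_0$. In the full-rank case the requirement becomes a finite one, as we show next.

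\section{How to find the matrices and vectors for any $N$ and $M$}\label{sec:find}

Fix $m,n\ge1$ and put $M=\rank P^{m,n}$. In this section $u$ and $v$ have lengths $m$ and $n$, unless stated otherwise. Factorize $P^{m,n}=FG$, where $F$ is $N^m\times M$ and $G$ is $M\times N^n$. Choose $F^-$ and $G^-$ with $F^-F=GG^-=I_M$. Let $Q_\sigma$ and $Q_{\sigma\tau}$ be the $N^m\times N^n$ matrices with entries $P(u\sigma v)$ and $P(u\sigma\tau v)$.

Our candidate matrices are
\begin{equation}
A_\sigma=F^-Q_\sigma G^- . \label{eq:A}
\end{equation}
The vectors are sought from the linear equations
\begin{equation}
\bra WA_u=(\text{row $u$ of }F),\qquad A_v\ket V=(\text{column $v$ of }G)\qquad\text{for all }u,v. \label{eq:WV}
\end{equation}
For $N=M=2$, $m=n=1$ and $G=I_2$, this is the recipe of Ref.~\cite{HS12}.

\begin{theorem}\label{th:three}
Let $M=\rank P^{m,n}$. The model has an $M$-dimensional MPSS if and only if the following three conditions hold.
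\begin{itemize}
\item[(C1)] For some $z\neq0$,
\begin{equation}
\rank\begin{pmatrix}P^{m,n}&P^{m,n+1}\\ P^{m+1,n}&z\,P^{m+1,n+1}\end{pmatrix}=M. \label{eq:flat}
\end{equation}
\item[(C2)] The equations (\ref{eq:WV}) have a solution.
\item[(C3)] The resulting set of matrices has $Z_L\ne0$ for $1\le L<\min(m,n)$.
\end{itemize}
In that case (\ref{eq:A}) and (\ref{eq:WV}) give an MPSS. Every $M$-dimensional MPSS is obtained from it by a similarity transformation, a rescaling of $\bra W$, and a common rescaling of the $A_\sigma$.
\end{theorem}

Only the stationary states of sizes $m+n$, $m+n+1$ and $m+n+2$ enter. For $N=M=2$ and invertible $P^{1,1}$, these are the sizes $2,3,4$ already used in Ref.~\cite{HS12}, and (C3) is empty. Condition (C1) is an analogue of the flat extension condition for moment matrices \cite{CF}.

\begin{proof}
We first show that (\ref{eq:flat}) is equivalent to
\begin{equation}
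Q_\sigma=FA_\sigma G,\qquad zQ_{\sigma\tau}=FA_\sigma A_\tau G\qquad\text{for all }\sigma,\tau. \label{eq:flat2}
\end{equation}
Label the lower rows of the matrix in (\ref{eq:flat}) by $u\sigma$ and its right-hand columns by $\tau v$. Its blocks are then $FG$, $Q_\tau$, $Q_\sigma$ and $zQ_{\sigma\tau}$. If (\ref{eq:flat2}) holds, the matrix factors through $\C^M$, so its rank is $M$.

Conversely, suppose that its rank is $M$. Then the columns of each $Q_\sigma$ lie in the column space of $F$, and the rows lie in the row space of $G$. Hence $Q_\sigma=FF^-Q_\sigma G^-G=FA_\sigma G$. Subtract $FA_\sigma F^-$ times the top block row from block row $\sigma$. The lower left blocks become zero, and the lower right blocks become $zQ_{\sigma\tau}-FA_\sigma A_\tau G$. These must vanish, since $FG$ already has rank $M$. This proves (\ref{eq:flat2}).

\emph{Necessity.} Take an $M$-dimensional MPSS, and denote its matrices and vectors by primes. By the two rescalings we can arrange $Z'_{m+n}=Z'_{m+n+1}=1$. Let $F'$ have rows $\bra{W'_u}$ and let $G'$ have columns $\ket{V'_v}$. Then $F'G'=FG$ has rank $M$, so $F'=FS$ and $G'=S^{-1}G$ for an invertible $S$. After a similarity transformation, $F'=F$ and $G'=G$.

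Now $Q_\sigma=FA'_\sigma G$, so $A'_\sigma=A_\sigma$. Thus (\ref{eq:flat2}) holds with $z=Z'_{m+n+2}\ne0$, the vectors $\bra{W'}$ and $\ket{V'}$ solve (\ref{eq:WV}), and (C3) holds. By (F2) and its mirror image, (\ref{eq:WV}) has no other solution. This also proves the uniqueness statement.

\emph{Sufficiency.} By (\ref{eq:WV}) and (\ref{eq:flat2}),
\[
\psi_{m+n+1}=\vec P_{m+n+1},\qquad \psi_{m+n+2}=z\vec P_{m+n+2}.
\]
The rows of $F$ and the columns of $G$ span. Lemma~\ref{lem:key} therefore applies, with $\mathcal U$ the words of length $m$ and $\mathcal V$ the words of length $n$. It gives (\ref{eq:bulk}), and shows that $\varepsilon$ vanishes on all words of length $m+1$.

By (\ref{eq:prop}), $\bra{\varepsilon(\sigma)}A_w=0$ for all $w$ of length $m$. By (F2), $\varepsilon(\sigma)=0$. The mirror argument gives $\eta(\sigma)=0$. Hence (\ref{eq:bdry}) holds, and $H_L\psi_L=0$ for every $L\ge1$.

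For $L\ge n$, the vectors $\ket{V_w}$ with $|w|=L$ span $\C^M$ by (F2). Since $\bra W\ne0$, we get $\psi_L\neq0$. The same holds for $L\ge m$ by symmetry. The remaining sizes are covered by (C3).
\end{proof}

No search for $z$ is needed. Summing all entries in (\ref{eq:flat2}) shows that $z$ is the sum of the entries of $F(\sum_\sigma A_\sigma)^2G$. The test therefore consists of linear algebra only. In particular, a full-rank MPSS can always be chosen with entries in the field generated by the rates.

It remains to bound the values of $m$ and $n$ that have to be tried.

\begin{corollary}\label{cor:dec}
A model has a full-rank $M$-dimensional MPSS if and only if, for $m=n=2M^4$, the rank of $P^{m,n}$ is $M$ and (C1)--(C3) hold. For rational rates and a given $M$, this property is therefore decidable.
\end{corollary}

The bound is only a worst-case guarantee, since Theorem~\ref{th:three} may be applied at the first $m,n$ where the rank reaches $M$. For an $M$-dimensional MPSS, $\rank P^{m,n}=M$ holds exactly when both the $\bra{W_u}$ and the $\ket{V_v}$ span. The corollary thus follows from Theorem~\ref{th:three}, the next lemma and its mirror image. The use of a short word with nonzero trace is borrowed from the proof of the quantum Wielandt inequality \cite{SPWC}.

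\begin{lemma}
For an $M$-dimensional set of matrices, let $U_k$ be the span of the $\bra{W_w}$ with $|w|=k$. If $\dim U_k=M$ for some $k\ge1$, then $\dim U_m=M$ for every $m\ge2M^4$.
\end{lemma}

\begin{proof}
By the mirror image of (F2), $\dim U_k=M$ for all large $k$, and the $A_\sigma$ have no common nonzero null vector. Suppose that $U_my=0$ for a column vector $y\ne0$ and some $m\ge2M^4$. Let $Y$ be the span of all $A_wy$. By (F1), words of length at most $M-1$ suffice to span it.

Consider the algebra spanned by the restrictions $A_w|_Y$ with $|w|\ge1$. By (F1), it is spanned by those with $|w|\le M^2$. If all of these had zero trace, every element of the algebra would be nilpotent. Engel's theorem would then give a common null vector in $Y$, which is impossible. So there is a word of length $p$, with $1\le p\le M^2$, whose matrix $B$ is not nilpotent on $Y$. Choose a word $s$ with $|s|\le M-1$ and $y'=B^MA_sy\ne0$.

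The matrix $B$ is invertible on $R=B^M\C^M$, which contains $y'$. Put $J=M^2-1$, and define the nonzero vectors $y_j=B^{J-j}y'\in R$ for all $j\ge0$. The number $r=m-|s|-(M+J)p$ is positive, because $m\ge 2M^4$. For $0\le j\le J$,
\begin{equation}
U_{r+jp}\,y_j=U_{r+jp}B^{J-j+M}A_s\,y\subset U_m\,y=0. \label{eq:pump}
\end{equation}

The spaces $T_j=y_j\otimes U_{r+jp}$ lie in $R\otimes\C^M$, whose dimension is at most $M^2$. The space $T_{j+1}$ is spanned by the images of $T_j$ under the maps $x\otimes\xi\mapsto B^{-1}x\otimes\xi A_w$ with $|w|=p$. By (F1), every $T_j$ is contained in $T_0+\dots+T_J$. By (\ref{eq:pump}), the linear form $x\otimes\xi\mapsto\xi x$ vanishes on this sum. Thus $U_{r+jp}\,y_j=0$ for all $j\ge0$. This contradicts $\dim U_k=M$ for large $k$.
\end{proof}

\section{The ASEP for all $M$, and optimality of the test}\label{sec:asep}

Write $[k]=1+q+\dots+q^{k-1}$, with $[0]=0$ and $q^0=1$, and put
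\begin{equation}
f_k=\alpha\beta\,[k-1]+q^{k-1}(\alpha+\beta+q-1),\qquad k\ge1.
\end{equation}
Let $M_*$ be the least $k$ with $f_k=0$, and let $M_*=\infty$ if there is none. The equations $f_1=0$ and $f_2=0$ are the two conditions found in Ref.~\cite{HS12}. The equation $f_M=0$ is the known condition for an $M$-dimensional representation of the ASEP algebra \cite{ER,MS}. The next statement is a short consequence of the known bidiagonal representation \cite{Sa,BECE}, and we need it for Theorem~\ref{th:2M}(c).

\begin{proposition}\label{prop:asep}
For the ASEP,
\begin{equation}
\rank P^{m,n}=\min(m+1,\,n+1,\,M_*). \label{eq:aseprank}
\end{equation}
An MPSS of dimension at most $M$ exists if and only if $M_*\le M$, that is, if and only if $\rank P^{M,M}\le M$.
\end{proposition}

\begin{proof}
Take a basis $\ket0,\ket1,\dots$, and let $\bra W=\bra0$ and $\ket V=\ket0$. Define $E=A_0$ and $D=A_1$ by
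\[
D\ket k=d_k\ket k+\ket{k-1},\qquad E\ket k=e_k\ket k+c_{k+1}\ket{k+1},
\]
where $\ket{-1}=0$, $c_0=0$ and
\[
d_k=[k]+\frac{q^k}{\beta},\qquad e_k=[k]+\frac{q^k}{\alpha},\qquad c_k=\frac{[k]f_k}{\alpha\beta}.
\]
Then $\alpha\bra WE=\bra W$ and $\beta D\ket V=\ket V$. The relation $DE-qED=D+E$ amounts to
\[
d_{k+1}-qd_k=e_{k+1}-qe_k=1,\qquad c_{k+1}-qc_k=d_k+e_k-(1-q)d_ke_k .
\]
The first two identities are immediate. For the last, put $a=(1-q)/\alpha-1$ and $b=(1-q)/\beta-1$. Then
\[
(1-q)e_k=1+aq^k,\quad (1-q)d_k=1+bq^k,\quad (1-q)^2c_k=(1-q^k)(1-abq^{k-1}),
\]
and both sides equal $(1-abq^{2k})/(1-q)$. The cases $q=0,1$ follow by continuity.

Thus (\ref{eq:bulk}) and (\ref{eq:bdry}) hold with $X_1=-X_0=I$. Since $\psi(0^L)=\alpha^{-L}\neq0$, these matrices give the stationary state for every $L$.

The vectors $\bra{W_u}$ with $|u|=m$ lie in the span of $\bra0,\dots,\bra m$. They span it, because the last nonzero entry of $\bra WE^{m-i}D^i$ is at position $i$. Similarly, with $n'=\min(n,M_*-1)$, the vectors $\ket{V_v}$ with $|v|=n$ lie in the span of $\ket0,\dots,\ket{n'}$. They span it, because for $j\le n'$ the last nonzero entry of $E^jD^{n-j}\ket V$ is $\beta^{j-n}c_1\cdots c_j$, at position $j$. This proves (\ref{eq:aseprank}).

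Each weight is a sum over paths from level $0$ to level $0$ with steps $0,\pm1$. If $M_*<\infty$, every path that reaches level $M_*$ contains the factor $c_{M_*}=0$. The upper left $M_*\times M_*$ blocks of $E$ and $D$ then form an MPSS. If $M_*>M$, then $\rank P^{M,M}=M+1$, and (\ref{eq:nec}) excludes every dimension up to $M$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:2M}(c)]
Take $\alpha=\beta=1$, so that $M_*=\infty$, and keep only the upper left $M\times M$ blocks of $E$ and $D$. A path needs $2M$ steps to reach level $M$ and return. The truncated matrices therefore give the exact stationary state for every $L\le2M-1$. At $L=2M$ their weight vector is nonzero, and its matrix form has rank at most $M$. Since $\rank P^{M,M}=M+1$, this vector is not stationary.
\end{proof}

With $m=n=M-1\ge1$, the same example shows that the size $m+n+2$ cannot be omitted from Theorem~\ref{th:three}.

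\section{Why the dimension has to be prescribed}

Corollary~\ref{cor:dec} settles one value of $M$ at a time. One might hope for a bound on $M$ in terms of the model, which would give a complete procedure. No computable bound of this kind exists.

\begin{theorem}\label{th:undec}
No algorithm decides, from $N$, $h^{\rm left}$, $h_{\rm int}$ and $h^{\rm right}$, whether a model has a finite dimensional MPSS. This holds even for models that are irreducible and satisfy detailed balance for every $L$, with all rates in $\{0,1,2\}$. It also holds if one asks for a full-rank MPSS. Among those of these models that have a finite dimensional MPSS, the least dimension is not bounded by any computable function of $N$.
\end{theorem}

We use two published results. A Wang tile is a unit square with coloured edges, and in a tiling adjacent edges must have the same colour. A finite tile set is \textbf{NW-deterministic} if no two of its tiles agree in both the north and the west colour.
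\begin{itemize}
\item It is undecidable whether a given NW-deterministic tile set tiles the plane (Kari \cite{Kari}). By compactness, it tiles the plane if and only if it tiles every finite square.
\item If the infinite matrix $(\varphi(uv))_{u,v}$ of a function $\varphi$ on words has finite rank $M$, then $\varphi$ is the weight function of an $M$-dimensional set of matrices (Carlyle and Paz \cite{CP}, Fliess \cite{Fl}).
\end{itemize}
The collision rule below is adapted from the automata that Kari \cite{Kari} and Gillibert \cite{Gil} associate with a tile set.

\paragraph{The model.}
Fix an NW-deterministic tile set, and add to its colours a new symbol $*$ that appears on no tile. A site is empty ($0$), or holds a right mover $c^+$ or a left mover $c^-$, where $c$ is a colour or $*$. The \textbf{forward moves} are
\[
\begin{array}{ll}
c^+\,0\to0\,c^+,\quad 0\,d^-\to d^-\,0 & \text{(hopping)},\\[2pt]
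c^+d^-\to s^-e^+ & \text{if a tile has west $c$, north $d$, south $s$, east $e$},\\[2pt]
c^+d^-\to *^-*^+ & \text{if no tile has west $c$ and north $d$},\\[2pt]
d^-\to0\text{ at site }1,\quad c^+\to0\text{ at site }L & \text{(exit)}.
\end{array}
\]
The moves in the second and third lines are \textbf{collisions}, and those in the second line are \textbf{good}. Every forward move has rate $1$. The reverse of every forward move is also allowed. It has rate $2$ for a good collision and rate $1$ otherwise.

Every nonempty configuration admits a forward move: use the rightmost right mover or, if there is none, the leftmost left mover. Each forward move lowers the total distance of the particles from their exits. Every configuration is therefore connected to the empty one, and the model is irreducible.

\paragraph{The stationary state.}
Given a word $w$, delete its empty sites and perform collisions until no right mover stands to the left of a left mover. Let $\Phi(w)$ be the number of good collisions performed.

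This number does not depend on the order of the collisions. Two collisions available at the same time involve disjoint pairs, so they commute. Each collision lowers by one the number of pairs in which a right mover precedes a left mover. Induction on this number of pairs proves the claim.

A good collision lowers $\Phi$ by one. All other forward moves leave it unchanged; in particular, a particle that is able to exit takes part in no collision. Detailed balance therefore holds with
\begin{equation}
P(w)\propto2^{\Phi(w)}. \label{eq:Phi}
\end{equation}

Now consider a word $c_i^+\cdots c_1^+\,d_1^-\cdots d_j^-$. Regard a collision as an exchange of two particles which may change their colours. The $k$-th right mover meets the $l$-th left mover exactly once, and we call this collision $(k,l)$. The right mover enters it with its colour from $(k,l-1)$, or with $c_k$ if $l=1$. The left mover enters it with its colour from $(k-1,l)$, or with $d_l$ if $k=1$. So the outcome of $(k,l)$ depends only on $c_1,\dots,c_k$ and $d_1,\dots,d_l$.

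A collision that is not good produces $*$, and a collision involving $*$ is not good. Hence, if $(k,l)$ is good, so is every $(k',l')$ with $k'\le k$ and $l'\le l$. The tiles of these collisions then form a tiling of a rectangle with $k$ rows and $l$ columns.

\begin{proof}[Proof of Theorem \ref{th:undec}]
We distinguish two cases.

\medskip\noindent\textbf{Case 1: the tile set tiles the plane.}
Take a tiled $n\times n$ square. Let $c_1,\dots,c_n$ be the colours on its west side, from top to bottom. Let $d_1,\dots,d_n$ be the colours on its north side, from left to right. For $0\le i,j\le n$, put
\[
u_i=0^{n-i}\,c_i^+\cdots c_1^+,\qquad v_j=d_1^-\cdots d_j^-\,0^{n-j}.
\]
By NW-determinism, the collisions in $u_iv_j$ reproduce the upper left $i\times j$ part of the tiling. Thus $\Phi(u_iv_j)=ij$. By (\ref{eq:Phi}), $P^{n,n}$ contains a nonzero multiple of the Vandermonde matrix $(2^{ij})_{0\le i,j\le n}$. Therefore
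\begin{equation}
\rank P^{n,n}\ge n+1\quad\text{whenever the $n\times n$ square can be tiled.} \label{eq:tilerank}
\end{equation}
In the present case this holds for every $n$. By (\ref{eq:nec}), there is no finite dimensional MPSS.

\medskip\noindent\textbf{Case 2: the tile set does not tile the plane.}
Then some $\kappa\times\kappa$ square cannot be tiled, so every good collision $(k,l)$ has $k<\kappa$ or $l<\kappa$. To compute $\Phi(uv)$ for arbitrary words $u$ and $v$, first perform all collisions inside $u$ and inside $v$. The remaining collisions are those between the right movers $\cdots c_2^+c_1^+$ of $u$ and the left movers $d_1^-d_2^-\cdots$ of $v$.

Put $x(u)=(c_1,\dots,c_{\kappa-1})$ and $y(v)=(d_1,\dots,d_{\kappa-1})$, shortening these lists if there are fewer particles. Both $x$ and $y$ take finitely many values. The number of good collisions $(k,l)$ with $l<\kappa$ is a function $\phi_1(u,y(v))$. Those with $l\ge\kappa$ have $k<\kappa$, so their number is a function $\phi_2(x(u),v)$. Consequently
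\begin{equation}
2^{\Phi(uv)}=\sum_{x,y}\Bigl(\delta_{x,x(u)}\,2^{\Phi(u)+\phi_1(u,y)}\Bigr)\Bigl(\delta_{y,y(v)}\,2^{\Phi(v)+\phi_2(x,v)}\Bigr).
\end{equation}
This is a finite sum of products of a function of $u$ and a function of $v$. The matrix $(2^{\Phi(uv)})_{u,v}$ therefore has a finite rank $M$.

By the theorem of Carlyle, Paz and Fliess, $2^\Phi$ is the weight function of an $M$-dimensional set of matrices. Its weights are positive, so it is an MPSS. It also has full rank. To see this, take an invertible $M\times M$ submatrix of $(2^{\Phi(uv)})_{u,v}$, and pad its row words and column words with empty sites to common lengths $m,n\ge1$. Padding does not change $\Phi$, so $\rank P^{m,n}=M$.

\medskip
The model is computable from the tile set. It has a finite dimensional MPSS, and then a full-rank one, exactly when the tile set does not tile the plane. Undecidability now follows from Kari's theorem.

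Finally, suppose that a computable function $B(N)$ bounded the least dimension. In Case 2, (\ref{eq:nec}) and (\ref{eq:tilerank}) would show that the square of side $B(N)$ cannot be tiled. Testing this one square would then decide the tiling problem, which is impossible.
\end{proof}

\section{Summary}

For nearest-neighbour stochastic models on an open chain with any number of states per site, we have proved the following.
\begin{itemize}
\item[(i)] An $M$-dimensional set of matrices solves the stationary equation for all $L$ as soon as it does so for $L\le2M$. The ASEP shows that this bound is optimal for every $M$. After reduction, every such set satisfies the cancellation relations with the auxiliary matrices (\ref{eq:X}).
\item[(ii)] A full-rank $M$-dimensional MPSS exists if and only if an explicit test on three consecutive sizes succeeds. The test produces the matrices, and for a given $M$ it is a decision procedure. The sufficiency assumption of Refs.~\cite{HS04,HS12} is no longer needed.
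\item[(iii)] If $M$ is not prescribed, the existence of a finite dimensional MPSS is undecidable.
\end{itemize}

Two questions are not settled here. For matrices that do not have full rank, (i) proves $\psi_L=Z_L\vec P_L$ for all $L$, but it gives no finite test for $Z_L\neq0$ at every $L$. In (iii) the number $N$ is part of the input, and we do not know whether the problem is decidable for $N=2$.

\end{document}
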